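\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\E{\mathbb{E}}
\def\H{{\mathcal{H}}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ritt operators and Hilbert spaces]{Polynomially bounded Ritt operators and a characterization of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lancien and Le Merdy constructed a Banach space carrying a polynomially bounded Ritt operator with no bounded $\H^\infty$ functional calculus on a Stolz domain. We show that if $X$ has nontrivial type or is a Banach lattice, then $\ell^2(X)$ carries such an operator unless $X$ is isomorphic to a Hilbert space. By the recent cotype--cotype theorem, the same holds whenever $X$ has the approximation property. The statement is false for general $X$. It is also false with $X$ in place of $\ell^2(X)$, even for superreflexive spaces with an unconditional basis. Finally we determine which spaces $\ell^p(\ell^q)$ and which noncommutative $L^p$-spaces carry such an operator, for all $1\leq p,q\leq\infty$.
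\end{abstract}

\maketitle

\section{Introduction}

For a Ritt operator on a Hilbert space, a bounded functional calculus on the unit disc automatically improves to one on a Stolz domain \cite{LM}. Lancien and Le Merdy proved that this may fail on a Banach space \cite[Thm. 3.2]{LLM}. The aim of this paper is to find the spaces on which it fails, and to obtain a converse to the Hilbert space theorem.

Banach spaces are complex unless otherwise stated, and $\D$ is the open unit disc. A bounded operator $T$ on a Banach space $X$ is a Ritt operator if $\sigma(T)\subset\overline{\D}$ and $(\lambda-1)(\lambda-T)^{-1}$ is uniformly bounded for $|\lambda|>1$. For $0<\gamma<\frac{\pi}{2}$, the Stolz domain $B_\gamma$ is the interior of the convex hull of $\{1\}\cup(\sin\gamma)\D$. The operator $T$ has a bounded $\H^\infty(B_\gamma)$ functional calculus if
\begin{equation}\label{bfc}
\norm{\varphi(T)}\leq K\sup\bigl\{|\varphi(z)|\, :\, z\in B_\gamma\bigr\}
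\end{equation}
for some $K$ and all polynomials $\varphi$. It is polynomially bounded if this estimate holds with $\D$ in place of $B_\gamma$.

We will say that $X$ has the \emph{Stolz property} if every polynomially bounded Ritt operator on $X$ has a bounded $\H^\infty(B_\gamma)$ functional calculus for some $\gamma<\frac{\pi}{2}$. This property is invariant under isomorphisms. It passes to complemented subspaces, as one sees by considering $T\oplus 0$.

The space used in \cite{LLM} is derived from Kalton's example \cite{K} of a sectorial operator whose $\H^\infty$ angle exceeds its sectoriality angle (see also \cite[Ex. 5.5]{CDMY}). The closest later work is due to Kalton, Lorist and Weis \cite{KLW}. They construct a sectorial operator of this kind on a closed subspace of $L^p$, and they ask about the spaces on which such operators exist. In these constructions the space is built together with the operator. Here the space is given in advance.

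Our main result, Theorem \ref{main}, is the equivalence
\begin{equation}\label{equiv}
\ell^2(X)\ \hbox{has the Stolz property}\ \Longleftrightarrow\ X\ \hbox{is isomorphic to a Hilbert space}.
\end{equation}
We prove it when $X$ is $K$-convex, and when $X$ or $X^*$ has no finite cotype. This covers all spaces of nontrivial type and all Banach lattices. By a theorem in the recent preprint \cite{O}, which we use for this purpose only, it also covers all spaces with the approximation property. The same method shows that $\ell^p(\ell^q)$ has the Stolz property only if $p=q\in\{1,2,\infty\}$, and it settles the question for all noncommutative $L^p$-spaces (Corollary \ref{classical}). For instance the trace class, the compact operators and $B(\ell^2)$ fail the property, although their commutative analogues have it.

In Section 2 we reduce the construction of a counterexample to that of certain finite chains of unconditional decompositions. These chains are produced in Section 3. Section 4 contains positive results, which show that two natural strengthenings of (\ref{equiv}) are false. First, (\ref{equiv}) fails for Pisier's space \cite{P2}, so some assumption on $X$ is needed. Second, Kalton and G. Lancien \cite{KL} proved that the maximal regularity property characterizes $\ell^2$ among spaces with an unconditional basis, and one might expect the Stolz property to do so among reflexive ones. We show that there is a superreflexive, non-Hilbertian space with an unconditional basis which has the Stolz property (Corollary \ref{sharp}).

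\section{Chains of decompositions and Ritt operators}

We write $\Sigma_\nu=\{z\neq 0 : |{\rm Arg}(z)|<\nu\}$ and refer to \cite{CDMY,H} for sectorial operators. The Taylor coefficients at $0$ of a holomorphic function $f$ are denoted by $\widehat f(k)$, and $p'$ is the conjugate exponent of $p$.

The following notion describes operators which are small on each summand of an unconditional decomposition, but whose products are neither large nor small.

\begin{Def}\label{chain}
Let $C\geq 1$ and $m\geq 2$. A $C$-chain of length $m$ consists of Banach spaces $Z_0,\ldots,Z_m$, an integer $N$, mutually annihilating projections $P_{j,1},\ldots,P_{j,N}$ on each $Z_j$ with sum $I$, and operators $V_j\colon Z_{j-1}\to Z_j$ with $V_jP_{j-1,n}=P_{j,n}V_j$, such that
\begin{itemize}
\item[(C1)] $\norm{\sum_n a_nP_{j,n}}\leq C\max_n|a_n|$ for all $j$ and all $a\in\C^N$;
\item[(C2)] $\norm{V_k\cdots V_j}\leq C$ for $1\leq j\leq k\leq m$;
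\item[(C3)] $\norm{V_m\cdots V_1}\geq 1/C$;
\item[(C4)] $\norm{V_jP_{j-1,n}}\leq 1/m$ for all $j$ and $n$.
\end{itemize}
\end{Def}

The shift along a chain is power bounded, uniformly in $m$. The next lemma converts this into a uniform polynomial bound. It is a quantitative form of the idea behind Dore's theorem \cite{D} that sectorial operators have a bounded $\H^\infty$ calculus on real interpolation spaces. We set
$$
d(\zeta)=1-\sqrt{1-\zeta},\qquad \zeta\in\D.
$$
The coefficients $\widehat d(k)$ are nonnegative with sum $1$, and $d(0)=0$. Thus $d(\D)\subset\D$.

\begin{Lem}\label{renorm}
Let $1\leq p\leq\infty$. Let $V$ be an operator on a Banach space $Z$ with $V^{m+1}=0$ and $\norm{V^k}\leq C$ for all $k\geq 0$, and let $D=d(V)$. There are operators $J\colon Z\to\ell^p_{m+1}(Z)$ and $Q\colon\ell^p_{m+1}(Z)\to Z$ such that $QJ=I$, $\norm{J}\norm{Q}\leq 4C^2(m+1)^2$, and
\begin{equation}\label{JFQ}
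\norm{JF(D)Q}\leq K_0C\,\sup_{z\in\D}\norm{F(z)}
\end{equation}
for every function $F$ which is holomorphic near $\overline\D$ with values in the commutant of $V$. Here $F(D)=\sum_k\widehat F(k)D^k$ and $K_0$ is an absolute constant.
\end{Lem}

\begin{proof}
We have $D^{m+1}=0$. Also $\norm{D^k}\leq C$ for all $k$, since $D^k$ is a convex combination of powers of $V$. Define
$$
Jx=\bigl(k^{1/p'}D^{k-1}x\bigr)_{k=1}^{m+1},\qquad
Q\bigl((x_l)_l\bigr)=\sum_{l=1}^{m+1}l^{1/p}(I-D^2)^2D^{l-1}x_l.
$$
Then $\norm{J}\leq C(m+1)$ and $\norm{Q}\leq 4C(m+1)$. The expansion $\sum_{l\geq 1} lz^{2l-2}=(1-z^2)^{-2}$ shows that $QJ=I$.

Let $\Gamma=\partial B_{\pi/3}$. It consists of the segments $z=1-\rho e^{\pm i\pi/3}$, $0\leq\rho\leq\frac12$, and the arc $|z|=\frac{\sqrt3}{2}$, $|{\rm Arg}(z)|\geq\frac{\pi}{6}$. Put $w(z)=1-(1-z)^2=z(2-z)$, so that $w(D)=V$. On the segments, ${\rm Re}\,w(z)=1+\rho^2/2$. On the arc, $|w|$ is smallest at the endpoints, hence $|w|\geq 9/8$. Thus $|w(z)|-1\geq|1-z|^2/32$ on $\Gamma$, and the Neumann series gives
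\begin{equation}\label{res}
\norm{(w(z)-V)^{-1}}\leq 32\,C\,|1-z|^{-2},\qquad z\in\Gamma\setminus\{1\}.
\end{equation}
Since $w(z)-V=(z-D)(2-z-D)$, we have
$$
2(1-z)(w(z)-V)^{-1}=(z-D)^{-1}-(2-z-D)^{-1},
$$
and the last term is holomorphic for $z\neq 2$. By Cauchy's formula, for any integer $r\geq0$,
$$
D^r(I-D^2)^2F(D)=\frac{1}{\pi i}\int_\Gamma z^r(1-z^2)^2(1-z)F(z)(w(z)-V)^{-1}\,dz.
$$
On the segments $|z|^2=1-\rho+\rho^2\leq e^{-\rho/2}$, so $\int_\Gamma|z|^r|1-z|\,|dz|=O((r+2)^{-2})$. Together with (\ref{res}), this yields
$$
\norm{D^r(I-D^2)^2F(D)}\leq \frac{K_0C}{(r+2)^2}\,\sup_\D\norm{F}.
$$
Taking $r=k+l-2$, we see that the $(k,l)$ entry of $JF(D)Q$ has norm at most $K_0C\sup_\D\norm{F}$ times
$$
\Bigl(\frac{k}{(k+l)^2}\Bigr)^{1/p'}\Bigl(\frac{l}{(k+l)^2}\Bigr)^{1/p}.
$$
We have $\sum_{l\geq1}k(k+l)^{-2}\leq1$ and $\sum_{k\geq1}l(k+l)^{-2}\leq1$. By H\"older's inequality this scalar matrix is a contraction on $\ell^p$, and (\ref{JFQ}) follows.
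\end{proof}

We now combine this lemma with lacunary multipliers, as in \cite{BC}. The use of the Cayley transform and of imaginary powers follows \cite{LLM}.

\begin{Prop}\label{criterion}
Let $1\leq p\leq\infty$ and $C\geq1$, and assume that a $C$-chain of length $m$ is given for every $m\geq2$. Let $Y$ be the $\ell^p$-sum of all the spaces in these chains, those of the chain of length $m$ being repeated $m+1$ times. Then $Y$ carries a polynomially bounded Ritt operator with spectrum in $[0,1]$ which has no bounded $\H^\infty(B_\gamma)$ functional calculus for any $\gamma<\frac{\pi}{2}$. If $p=\infty$, the same holds for the $c_0$-sum.
\end{Prop}

\begin{proof}
The letter $K$ denotes varying constants independent of $m$. For the chain of length $m$, let $Z$ be the $\ell^p$-sum of $Z_0,\ldots,Z_m$, let $P_n=\bigoplus_jP_{j,n}$, and let
$$
V(x_0,\ldots,x_m)=(0,V_1x_0,\ldots,V_mx_{m-1}).
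$$
Then $V$ commutes with each $P_n$, $\norm{VP_n}\leq1/m$, and Lemma \ref{renorm} applies to $V$. Let $E_m=J(Z)$. By (\ref{JFQ}), $JQ$ is a projection of $\ell^p_{m+1}(Z)$ onto $E_m$ with norm at most $K_0C$. Hence the $\ell^p$-sum (or $c_0$-sum) $E$ of the spaces $E_m$ is complemented in $Y$, and it suffices to construct the operator on $E$.

If $L$ commutes with $V$, let $\widetilde L$ be the restriction of $JLQ$ to $E_m$. The map $L\mapsto\widetilde L$ is a unital homomorphism. By (\ref{JFQ}) for constant functions and the identity $L=Q\widetilde LJ$,
\begin{equation}\label{compare}
\norm{\widetilde L}\leq K\norm{L}\qquad\hbox{and}\qquad\norm{L}\leq Km^2\norm{\widetilde L}.
\end{equation}
Let $\kappa(z)=\frac{1-z}{1+z}$. This involution exchanges $\D$ and $\Sigma_{\pi/2}$. The function $h(\zeta)=\kappa(i\,d(\zeta))$ maps $\D$ into $\Sigma_{\pi/2}$ and $h(0)=1$. With $t_n=2^{-n}$, we set
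$$
A_m=\sum_{n=1}^Nt_n\,h(V)P_n\qquad\hbox{and}\qquad T_m=\kappa(A_m).
$$
We will show that $T=\bigoplus_m\widetilde T_m$ has the required properties.

\smallskip
\emph{The Ritt condition.} Write $h(V)=I+U$. Then $U^{m+1}=0$ and
$$
\norm{UP_n}\leq\eta_m:=\sum_{k\geq1}|\widehat h(k)|\,m^{-k},
$$
where $\eta_m\to0$. In particular $\norm{A_m}\leq C+\eta_m$, so $A=\bigoplus_m\widetilde A_m$ is bounded on $E$. Fix $c>0$, and let $\mu\neq0$ satisfy
\begin{equation}\label{mu}
|\mu-t_n|\geq c\,(|\mu|+t_n),\qquad n\geq1.
\end{equation}
We have
$$
\mu(\mu-A_m)^{-1}=\sum_{n=1}^N\frac{\mu}{\mu-t_n}P_n+\sum_{n=1}^N\sum_{k=1}^m\frac{\mu\,t_n^k}{(\mu-t_n)^{k+1}}(UP_n)^k.
$$
Using (C1) for the first sum, we get
$$
\norm{\mu(\mu-A_m)^{-1}}\leq\frac Cc+\frac1c\,\Bigl(\sum_{n\geq1}\frac{|\mu|t_n}{(|\mu|+t_n)^2}\Bigr)\sum_{k=1}^m\Bigl(\frac{\eta_m}{c}\Bigr)^k.
$$
The sum over $n$ is bounded by an absolute constant, and $\eta_m\leq c/2$ for all but finitely many $m$. So the bound is uniform in $m$ and $\mu$. Every $\mu\notin[0,\frac12]$ satisfies (\ref{mu}) for some $c$, and every nonzero $\mu\notin\Sigma_\nu$ satisfies it with $c=\sin(\nu/2)$. By (\ref{compare}), $A$ is sectorial of angle $0$ and $\sigma(A)\subset[0,\frac12]$. Thus $T=\kappa(A)$ is bounded with spectrum in $[0,1]$. If $|\lambda|>1$, then $\mu=\kappa(\lambda)$ has negative real part and
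$$
(\lambda-1)(\lambda-T)^{-1}=\mu(\mu-A)^{-1}(I+A).
$$
Hence $T$ is a Ritt operator.

\smallskip
\emph{Polynomial boundedness.} The maps $\tau_n(z)=\kappa(t_n\kappa(iz))$ are automorphisms of $\D$. For a polynomial $\varphi$ we have $\varphi(T_m)=F(D)$, where
$$
F(z)=\sum_{n=1}^N\varphi(\tau_n(z))P_n.
$$
By (C1) and (\ref{JFQ}), $\norm{\varphi(\widetilde T_m)}\leq K_0C^2\sup_\D|\varphi|$ for every $m$.

\smallskip
\emph{Failure of the Stolz calculus.} Assume that $T$ satisfies (\ref{bfc}). Then
$$
\norm{f(\widetilde T_m)}\leq K\sup_{B_\gamma}|f|
$$
for every $f$ holomorphic on $\D$. Indeed this holds for $z\mapsto f(rz)$, $0<r<1$, by Taylor expansion and the inclusion $rB_\gamma\subset B_\gamma$. We may let $r\to1$ because $\sigma(\widetilde T_m)\subset\D$.

The cosine of ${\rm Arg}\,\kappa(z)$ equals $(1-|z|^2)/|1-z^2|$, which is bounded below on $B_\gamma$ by a positive constant. So $\kappa(B_\gamma)\subset\Sigma_\theta$ for some $\theta<\frac\pi2$. Let $s$ be a positive integer multiple of $2\pi/\log2$, so that $t_n^{is}=1$ for all $n$. Take $f=\kappa^{is}$ and $g_s=h^{is}$. Then $f(T_m)=A_m^{is}=g_s(V)$, and (\ref{compare}) gives
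$$
\norm{g_s(V)}\leq Km^2e^{\theta s},
$$
with $K$ independent of $m$ and $s$. For $0\leq k\leq m$, the entry of $g_s(V)$ from $Z_0$ to $Z_k$ is $\widehat{g_s}(k)V_k\cdots V_1$. By (C2) and (C3), $\norm{V_k\cdots V_1}\geq C^{-2}$. Hence $|\widehat{g_s}(k)|\leq Km^2e^{\theta s}$ for $k\leq m$. For $k>m$ we use $|\widehat{g_s}(k)|\leq\sup_\D|g_s|\leq e^{\pi s/2}$. For $0<\zeta<1$ we obtain
$$
e^{2s\arctan d(\zeta)}=|g_s(\zeta)|\leq\frac{Km^2e^{\theta s}+\zeta^me^{\pi s/2}}{1-\zeta}.
$$
Fix $\zeta$ so close to $1$ that $2\arctan d(\zeta)>\theta$. Taking $s=\frac{2\pi}{\log2}\lfloor\sqrt m\rfloor$ and letting $m\to\infty$, we reach a contradiction.
\end{proof}

\begin{remark}{\rm
The operator $A$ above is sectorial of angle $0$, and it has a bounded $\H^\infty(\Sigma_{\pi/2})$ functional calculus since $T$ is polynomially bounded. The last step of the proof excludes any uniform estimate $\norm{\widetilde A_m^{is}}\leq Ke^{\theta|s|}$ with $\theta<\frac\pi2$. Hence all the counterexamples below also yield sectorial operators of angle $0$ whose $\H^\infty$ angle is $\frac\pi2$.}
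\end{remark}

\section{Main result}

We will use two families of chains. The first one comes from mixed norms.

\begin{Prop}\label{mixed}
Let $1\leq p,q\leq\infty$ with $p\neq q$. Then $\bigl(\bigoplus_{n\geq1}\ell^q_n\bigr)_{\ell^p}$ carries an operator as in Proposition \ref{criterion}. So does $\bigl(\bigoplus_{n\geq1}\ell^q_n\bigr)_{c_0}$ if $q<\infty$.
\end{Prop}

\begin{proof}
Given $m$, choose an integer $b$ with $b^{|1/p-1/q|}\geq m$, and equip $\Omega=\{1,\ldots,b\}$ with the uniform probability. For $0\leq r\leq m$, regard
$$
W_r=L^p\bigl(\Omega^r;L^q(\Omega^{m-r})\bigr)
$$
as a space of functions on $\Omega^m$. Put $Z_j=W_j$ if $p<q$ and $Z_j=W_{m-j}$ if $p>q$. Let $V_j$ be the identity map, and let the $P_{j,n}$ be the $b^m$ coordinate projections.

Condition (C1) holds with $C=1$. Each $V_j$ lowers the exponent in one variable, so it is a contraction. The constant function $1$ has norm $1$ in every $Z_j$, which gives (C3). The indicator of a point has norm $b^{-r/p-(m-r)/q}$ in $W_r$, which gives (C4). Thus we have a $1$-chain of length $m$.

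The space $Y$ of Proposition \ref{criterion} is now an $\ell^p$-sum (or $c_0$-sum) of a sequence of finite-dimensional $\ell^q$-spaces. It is therefore complemented in the space of the statement.
\end{proof}

The second family comes from independent random vectors. We recall some classical facts, for which we refer to \cite[Chap. 6 and 7]{HNVW}. Let $\varepsilon_n$ be the coordinate functions on $\{-1,1\}^N$, and let $(g_n)$ be independent real standard Gaussian variables. Norms of random vectors are always $L^2$-norms. A space $X$ is $K$-convex if the Rademacher projections $f\mapsto\sum_n\varepsilon_n\E(\varepsilon_nf)$ on $L^2(\{-1,1\}^N;X)$ are uniformly bounded. The best bound $K(X)$ satisfies $K(X^*)=K(X)$. By Pisier's theorem \cite{P1}, $K$-convexity is equivalent to nontrivial type, and it implies finite cotype. By the Maurey--Pisier theorems, Gaussian sums are dominated by Rademacher sums in a space of finite cotype, and a space with no finite cotype contains the spaces $\ell^\infty_n$ uniformly.

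The next lemma is in the spirit of Rosenthal's work \cite{R} on independent variables in $L^p$. To obtain constants which do not depend on $\delta$, we choose $u$ almost extremal for a type $2$ inequality.

\begin{Lem}\label{random}
Let $X$ be $K$-convex and not isomorphic to a Hilbert space. For one of the two pairs $(Y,Y')=(X,X^*)$ or $(X^*,X)$, there is a constant $C_0$ with the following property. For every $\delta>0$ there are a finite probability space $\Omega$, functions $u\colon\Omega\to Y$ and $v\colon\Omega\to Y'$, and a constant $M$ such that
$$
\E\langle u,v\rangle=1,\qquad\norm{u}\leq\delta,
$$
and for every $N$, the functions $u_n=\varepsilon_nu(\omega_n)$ and $v_n=\varepsilon_nv(\omega_n)$ on $\{-1,1\}^N\times\Omega^N$ satisfy
\begin{equation}\label{uv}
\Bigl\Vert\sum_na_nu_n\Bigr\Vert\leq\norm{a}_2,\qquad
\Bigl\Vert\sum_na_nv_n\Bigr\Vert\leq C_0\norm{a}_2+M\norm{a}_\infty,\qquad a\in\C^N.
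\end{equation}
\end{Lem}

\begin{proof}
By Kwapie\'n's theorem, $X$ and $X^*$ cannot both have type $2$. Let $Y$ be one of them which does not. Choose a finite-dimensional subspace $G\subset Y$ whose type $2$ constant $\tau$ is at least $1/\delta$, and then $y_1,\ldots,y_r\in G$ with
$$
\sum_i\norm{y_i}^2=\tau^{-2}\qquad\hbox{and}\qquad\Bigl\Vert\sum_i\varepsilon_iy_i\Bigr\Vert>\frac12.
$$
Some element of $L^2(\{-1,1\}^r;Y')$ of norm at most $2$ has pairing $1$ with $\sum_i\varepsilon_iy_i$. Its Rademacher projection $\sum_i\varepsilon_iy_i'$ has norm at most $2K(X)$, and $\sum_i\langle y_i,y_i'\rangle=1$. Since $Y'$ has finite cotype, $\norm{\sum_ig_iy_i'}\leq C_1$ for a constant $C_1$ depending only on $X$.

Let $\Omega=\{1,\ldots,r\}$ with the uniform probability, and put $u(i)=\sqrt r\,y_i$ and $v(i)=\sqrt r\,y_i'$. Then $\E\langle u,v\rangle=1$ and $\norm{u}=1/\tau\leq\delta$. Applying the type $2$ inequality of $G$ for each $\omega\in\Omega^N$ and integrating, we obtain the first estimate in (\ref{uv}).

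The $v_n$ are independent copies of a bounded centered vector in a finite-dimensional real space, which has the same covariance as $\sum_ig_iy_i'$. Let $a$ run through real sequences of arbitrary finite length with $\norm{a}_2=1$ and $\norm{a}_\infty\to0$. By Lindeberg's central limit theorem, $\sum_na_nv_n$ tends in distribution to $\sum_ig_iy_i'$. The fourth moments stay bounded, so the $L^2$-norms converge as well. Hence there is $\alpha>0$ such that for all $N$ and all $a\in\R^N$ with $\norm{a}_\infty\leq\alpha\norm{a}_2$,
$$
\Bigl\Vert\sum_na_nv_n\Bigr\Vert\leq2C_1\norm{a}_2.
$$
For the remaining $a\in\R^N$, finite dimensionality gives
$$
\Bigl\Vert\sum_na_nv_n\Bigr\Vert\leq M_0\norm{a}_2\leq\alpha^{-1}M_0\norm{a}_\infty,
$$
with $M_0$ independent of $N$. Separating real and imaginary parts, we get the second estimate with $C_0=4C_1$ and $M=2M_0/\alpha$.
\end{proof}

\begin{Prop}\label{Kconvex}
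Let $X$ be $K$-convex and not isomorphic to a Hilbert space. Then $\ell^2(X)$ carries an operator as in Proposition \ref{criterion}.
\end{Prop}

\begin{proof}
Fix $m\geq2$. We apply Lemma \ref{random} successively with numbers $\delta_0,\ldots,\delta_m$, obtaining $\Omega_j,u^j,v^j,M_j$. At each step we take $\delta_k$ so small that
\begin{equation}\label{delta}
\delta_k(C_0+M_j)\leq1/m,\qquad 0\leq j<k.
\end{equation}
Then we choose $N\geq\max_jM_j^2$ and put $S_j=\{-1,1\}^N\times\Omega_j^N$. For each $j$, the systems $(u_n^j)_n$ and $(v^j_n)_n$ are biorthogonal for the pairing between $L^2(S_j;Y)$ and $L^2(S_j;Y')$.

For $j<k$, consider the bilinear form
$$
\Theta_{jk}(f,f')=\sum_{n=1}^N\langle f,v_n^j\rangle\langle u_n^k,f'\rangle,\qquad f\in L^2(S_j;Y),\ f'\in L^2(S_k;Y').
$$
By (\ref{uv}) and (\ref{delta}), each of its $N$ terms is a form of norm at most $1/m$. We claim that
\begin{equation}\label{upper}
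\norm{\Theta_{jk}}\leq C_0+1.
\end{equation}
Indeed, if $\norm{f'}\leq1$, the numbers $b_n=\langle u^k_n,f'\rangle$ satisfy $\norm{b}_2\leq1$ and $\norm{b}_\infty\leq\delta_k$. Thus $\norm{\sum_nb_nv_n^j}\leq C_0+M_j\delta_k\leq C_0+1$, which proves the claim. In the other direction, the functions $f_0=N^{-1/2}\sum_nu_n^0$ and $f_m'=N^{-1/2}\sum_nv_n^m$ satisfy
\begin{equation}\label{lower}
\norm{f_0}\leq1,\qquad\norm{f_m'}\leq C_0+1,\qquad\Theta_{0m}(f_0,f_m')=1.
\end{equation}

Let $Z_j\subset L^2(S_j;X)$ be the space of all sums $\sum_n\varepsilon_nx_n(\omega)$ with $x_n\in L^2(\Omega_j^N;X)$, and let $P_{j,n}$ be the projection onto the $n$th term. By Kahane's contraction principle, (C1) holds with constant $2$.

If $Y=X$, define $V_j\colon Z_{j-1}\to Z_j$ by
$$
V_jf=\sum_n\langle f,v_n^{j-1}\rangle u_n^j.
$$
Both $V_jP_{j-1,n}$ and $P_{j,n}V_j$ are given by the $n$th term of this sum, so they coincide and (C4) holds. By biorthogonality, $\langle V_k\cdots V_{j+1}f,f'\rangle=\Theta_{jk}(f,f')$. Since $f_0\in Z_0$, conditions (C2) and (C3) follow from (\ref{upper}) and (\ref{lower}). Thus $Z_0,\ldots,Z_m$ form a $(C_0+2)$-chain.

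If $Y=X^*$, define instead $V_j'\colon Z_j\to Z_{j-1}$ by $V_j'f'=\sum_n\langle u_n^j,f'\rangle v_n^{j-1}$. Now $\langle f,V'_{j+1}\cdots V'_kf'\rangle=\Theta_{jk}(f,f')$ and $f_m'\in Z_m$. The same estimates show that $Z_m,\ldots,Z_0$ form a $(C_0+2)$-chain.

The Rademacher projection maps $L^2(S_j;X)$ onto $Z_j$ with norm at most $K(X)$, and $L^2(S_j;X)$ is isometric to a finite $\ell^2$-sum of copies of $X$. Hence the space provided by Proposition \ref{criterion} with $p=2$ is isometric to a complemented subspace of $\ell^2(X)$.
\end{proof}

\begin{Thm}\label{main}
Let $X$ be a Banach space. Assume that $X$ is $K$-convex, or that one of $X$ and $X^*$ has no finite cotype. Then $\ell^2(X)$ has the Stolz property if and only if $X$ is isomorphic to a Hilbert space.

More precisely, if $X$ is not isomorphic to a Hilbert space, there is a polynomially bounded Ritt operator on $\ell^2(X)$, with spectrum in $[0,1]$, which has no bounded $\H^\infty(B_\gamma)$ functional calculus for any $\gamma<\frac\pi2$.
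\end{Thm}

\begin{proof}
Hilbert spaces have the Stolz property by \cite{LM} (see also Proposition \ref{positive}). Assume that $X$ is not isomorphic to one. The $K$-convex case is Proposition \ref{Kconvex}.

If $X$ has no finite cotype, it contains the spaces $\ell^\infty_n$ uniformly, and they are uniformly complemented by the Hahn--Banach theorem. If $X^*$ has no finite cotype, the embeddings $\ell^\infty_n\to X^*$ are adjoints of surjections $X\to\ell^1_n$. Lifting the basis vectors gives uniformly bounded right inverses, so $X$ contains uniformly complemented copies of $\ell^1_n$. In either case $\ell^2(X)$ contains a complemented copy of $(\bigoplus_n\ell^q_n)_{\ell^2}$ with $q=\infty$ or $q=1$, and Proposition \ref{mixed} applies.
\end{proof}

\begin{Cor}\label{AP}
The conclusions of Theorem \ref{main} hold in each of the following cases.
\begin{itemize}
\item[(i)] $X$ has nontrivial type.
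\item[(ii)] $X$ is a Banach lattice.
\item[(iii)] $X$ has the approximation property.
\end{itemize}
\end{Cor}

\begin{proof}
Case (i) follows from \cite{P1}. For the others, we must check that $X$ is $K$-convex when $X$ and $X^*$ both have finite cotype. A Banach lattice with this property is $p$-convex and $q$-concave for some $p>1$ and $q<\infty$, hence has nontrivial type \cite[Section 1.f]{LT}. For (iii) we rely on the preprint \cite[Thm. 1.1]{O}: a nonzero real Banach space with the approximation property is $K$-convex if and only if it and its dual have finite cotype. We apply this to the real space underlying $X$.
\end{proof}

\section{Spaces with the Stolz property}

Throughout this section, $T$ is a polynomially bounded Ritt operator on $X$, and we let $A=I-T$ and $\psi(z)=z(1+z)^{-2}$. For ${\rm Re}\,z\geq0$ we have $|\psi(z)|\leq|z|/(1+|z|^2)$. Since the polynomial bound extends to functions holomorphic near $\overline\D$, the operators $L_n(t)=\psi(2^ntA)$ satisfy
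\begin{equation}\label{unc}
\Bigl\Vert\sum_{n\in\mathbb Z}a_nL_n(t)\Bigr\Vert\leq K\sup_n|a_n|,\qquad t>0,
\end{equation}
for all finitely supported sequences $(a_n)$.

Recall that $X$ is a GT space if every operator $X\to\ell^2$ is absolutely summing. Every $L^1$-space is a GT space of cotype $2$. The next proposition uses standard methods. Case (b) is essentially contained in \cite[Section 7]{KW}, and its key step goes back to \cite{LP}.

\begin{Prop}\label{positive}
The space $X$ has the Stolz property in each of the following cases.
\begin{itemize}
\item[(a)] Both $X$ and $X^*$ have cotype $2$.
\item[(b)] One of $X$ and $X^*$ is a GT space of cotype $2$.
\end{itemize}
\end{Prop}

\begin{proof}
Write $L_n=L_n(t)$. We claim that, uniformly in $t$,
\begin{equation}\label{sum}
\sum_n\norm{L_n^2x}\,\norm{L_n^{*2}y}\leq K\norm{x}\norm{y},\qquad x\in X,\ y\in X^*.
\end{equation}
If $X$ has cotype $2$, then (\ref{unc}) gives $\sum_n\norm{L_nx}^2\leq K\norm{x}^2$, and similarly for $X^*$. This proves (\ref{sum}) in case (a). If $X$ is a GT space of cotype $2$, choose norm one functionals $y_n$ norming $L_n^2x$. The operator $W\colon z\mapsto(\langle L_nz,y_n\rangle)_n$ from $X$ to $\ell^2$ is bounded, hence absolutely summing, with uniform constants. Therefore
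$$
\sum_n\norm{L_n^2x}\leq\sum_n\norm{WL_nx}\leq K\norm{x}
$$
by (\ref{unc}), and (\ref{sum}) follows. If the assumption is on $X^*$, we argue in the same way with the adjoints.

By \cite[Section 2]{LM}, there is $\gamma<\frac\pi2$ such that $(1-z)(z-T)^{-1}$ is bounded on $\partial B_\gamma\setminus\{1\}$ and
$$
f(T)=\frac{1}{2\pi i}\int_{\partial B_\gamma}f(z)(z-T)^{-1}\,dz
$$
for all rational $f$ with poles off $\overline\D$ and $f(1)=0$. Let $\varphi$ be a polynomial with $\varphi(1)=0$. This formula gives $\norm{\varphi(T)\psi(tA)}\leq K\sup_{B_\gamma}|\varphi|$ for all $t>0$. With Fubini's theorem it also gives
$$
\varphi(T)=c\int_0^\infty\varphi(T)\psi(tA)^5\,\frac{dt}t,\qquad\hbox{where}\quad\frac1c=\int_0^\infty\psi(t)^5\,\frac{dt}t.
$$
Consequently
$$
|\langle\varphi(T)x,y\rangle|\leq K\sup_{B_\gamma}|\varphi|\int_1^2\sum_n\norm{L_n(t)^2x}\,\norm{L_n(t)^{*2}y}\,\frac{dt}t.
$$
By (\ref{sum}), $\varphi$ satisfies (\ref{bfc}). For a general polynomial, apply this to $\varphi-\varphi(1)$.
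\end{proof}

A von Neumann algebra is called subhomogeneous if it is a finite direct sum of algebras $M_n(\mathcal A)$ with $\mathcal A$ commutative.

\begin{Cor}\label{classical}
Let $1\leq p,q\leq\infty$.
\begin{itemize}
\item[(i)] $\ell^p(\ell^q)$ has the Stolz property if and only if $p=q\in\{1,2,\infty\}$.
\item[(ii)] Let $\mathcal M$ be an infinite-dimensional von Neumann algebra. Then $L^p(\mathcal M)$ has the Stolz property if and only if either $p=2$, or $p\in\{1,\infty\}$ and $\mathcal M$ is subhomogeneous.
\item[(iii)] The space of compact operators on $\ell^2$ fails the Stolz property.
\end{itemize}
\end{Cor}

\begin{proof}
The positive assertions follow from Proposition \ref{positive}. Indeed, in each case the space is a Hilbert space, or else it or its dual is isomorphic to an $L^1$-space.

The negative ones follow from Proposition \ref{mixed}. This is immediate for $\ell^p(\ell^q)$ with $p\neq q$. If $1<p<\infty$, then $\ell^p$ contains a complemented copy of $(\bigoplus_n\ell^2_n)_{\ell^p}$ by Khintchine's inequalities, and $L^p(\mathcal M)$ contains a complemented copy of $\ell^p$. This completes (i), and proves (ii) for $1<p<\infty$.

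Assume that $\mathcal M$ is not subhomogeneous. By the type decomposition, it contains mutually orthogonal nonzero projections $e_n$, $n\geq 1$, such that $e_n$ is a sum of $n$ equivalent projections. Thus $e_n\mathcal Me_n\simeq M_n(\mathcal N_n)$ for some von Neumann algebra $\mathcal N_n$. Apply the map $x\mapsto\sum_ne_nxe_n$, then a normal state of $\mathcal N_n$ to the entries of the $n$th block, and keep the first column of each block. This is a normal contractive projection of $\mathcal M$ onto a copy of $(\bigoplus_n\ell^2_n)_{\ell^\infty}$. Its preadjoint projects $L^1(\mathcal M)$ onto a copy of $(\bigoplus_n\ell^2_n)_{\ell^1}$. This proves (ii). Keeping the first columns of diagonal blocks likewise projects the compact operators onto $(\bigoplus_n\ell^2_n)_{c_0}$, which gives (iii).
\end{proof}

We now come to a different source of positive results, which explains the presence of a direct sum in Theorem \ref{main}. Spaces with an unconditional basis on which every operator is diagonal plus strictly singular originate in the work of Gowers and Maurey \cite{GM}.

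\begin{Thm}\label{few}
Let $X$ be a reflexive Banach space with an unconditional basis. Assume that every bounded operator on $X$ is the sum of a diagonal operator and a strictly singular one. Then $X$ has the Stolz property.
\end{Thm}

\begin{proof}
Let $(e_k)$ be the normalized basis. For an operator $L$ on $X$, put $\chi_k(L)=\langle Le_k,e_k^*\rangle$.

If $S$ is strictly singular, then $\chi_k(S)\to0$. Otherwise $|\chi_k(S)|\geq\delta>0$ on an infinite set $\Lambda$. Since $(e_k)$ and $(e_k^*)$ are weakly null, we may thin out $\Lambda$ so that the sum of $|\langle Se_k,e_l^*\rangle|$ over distinct $k,l\in\Lambda$ is as small as we wish. The compression of $S$ to the closed span of $(e_k)_{k\in\Lambda}$ is then a small perturbation of an invertible diagonal operator. So $S$ is bounded below on that span, a contradiction.

Strictly singular operators form an ideal, and adding one to a Fredholm operator gives a Fredholm operator with the same index. The assumption therefore implies the following, for all operators $L,L'$ on $X$.
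\begin{itemize}
\item[(1)] $\chi_k(LL')-\chi_k(L)\chi_k(L')\to0$ as $k\to\infty$.
\item[(2)] If $|\lambda|>\limsup_k|\chi_k(L)|$, then $\lambda-L$ is Fredholm of index $0$.
\end{itemize}

The operator $A=I-T$ is sectorial of some angle $\omega<\frac\pi2$. Fix $\omega<\nu<\nu'<\frac\pi2$. By reflexivity, $X={\rm Ker}(A)\oplus X_0$ with $X_0=\overline{{\rm Ran}(A)}$. Polynomial boundedness gives $\norm{f(A)}\leq K\sup_{\Sigma_{\pi/2}}|f|$ for rational $f$ bounded on $\Sigma_{\pi/2}$. Hence the restriction $A_0$ of $A$ to $X_0$ has a bounded $\H^\infty(\Sigma_\phi)$ functional calculus for every $\phi>\frac\pi2$. In particular $(A_0^{is})_{s\in\R}$ is a strongly continuous group. Let $G_s=0\oplus A_0^{is}$. The Cauchy integral over $\partial\Sigma_\nu$ and (\ref{unc}) give, respectively,
\begin{equation}\label{local}
\norm{G_sL_n(t)}\leq Ke^{\nu|s|}\qquad\hbox{and}\qquad\sum_n|\chi_k(L_n(t))|\leq K,
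\end{equation}
with $K$ independent of $s,t,n,k$.

Since $X$ does not contain $c_0$, it follows from (\ref{unc}) that
$$
\Psi=\Psi(t,\varepsilon)=\sum_{n\in\mathbb Z}\varepsilon_nL_n(t)
$$
converges strongly for all $t>0$ and all signs $\varepsilon_n$, with uniformly bounded partial sums. Let $\E$ denote the average over independent signs. The partial sum $\Psi_r$ over $|n|\leq r$ satisfies
$$
\int_1^2\E\,\Psi_r^2\,\frac{dt}t=\int_{2^{-r}}^{2^{r+1}}\psi(tA)^2\,\frac{dt}t.
$$
We have $\int_0^\infty\psi(t)^2\frac{dt}t=\frac16$. By the reproducing formula for sectorial operators \cite[Section 5.2]{H}, the right-hand side tends strongly to $\frac16$ times the projection onto $X_0$. Thus
$$
\chi_k(G_s)=6\int_1^2\E\,\chi_k(G_s\Psi^2)\,\frac{dt}t.
$$
Fix $s$. By (1) and dominated convergence, as $k\to\infty$,
\begin{align*}
\chi_k(G_s)&=6\int_1^2\E\bigl[\chi_k(G_s\Psi)\chi_k(\Psi)\bigr]\,\frac{dt}t+o(1)\\
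&=6\int_1^2\sum_n\chi_k(G_sL_n(t))\,\chi_k(L_n(t))\,\frac{dt}t+o(1).
\end{align*}
By (\ref{local}), $\limsup_k|\chi_k(G_s)|\leq K_1e^{\nu|s|}$ for some $K_1\geq1$ independent of $s$.

Suppose that $\lambda\in\sigma(G_s)$ and $|\lambda|>K_1e^{\nu|s|}$. By (2), ${\rm Ker}(\lambda-G_s)$ is a nonzero finite-dimensional subspace of $X_0$. It is invariant under $A$, so it contains an eigenvector of $A$, with an eigenvalue $\mu\in\Sigma_\nu$. Then $|\lambda|=|\mu^{is}|\leq e^{\nu|s|}$, a contradiction. Hence the spectral radius of $G_s$ is at most $K_1e^{\nu|s|}$. Applying this to $G_{\pm j}=G_{\pm1}^j$ and letting $j\to\infty$, we see that $G_{\pm1}$ has spectral radius at most $e^\nu$. Therefore
$$
\norm{A_0^{is}}\leq Ke^{\nu'|s|},\qquad s\in\R.
$$

By \cite[Thm. 5.4]{CDMY}, an operator with a bounded $\H^\infty$ functional calculus on some sector, whose imaginary powers satisfy this estimate, has a bounded $\H^\infty(\Sigma_\theta)$ functional calculus for every $\theta>\nu'$. We take $\theta<\frac\pi2$. By \cite[Prop. 4.1]{LM}, it follows that the Ritt operator $I-A_0$ has a bounded $\H^\infty(B_\gamma)$ functional calculus for some $\gamma<\frac\pi2$. So does $T$, since it is the identity on ${\rm Ker}(A)$.
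\end{proof}

\begin{Cor}\label{sharp}
\
\begin{itemize}
\item[(i)] There is a Banach space $X$, not isomorphic to a Hilbert space, such that $\ell^2(X)$ has the Stolz property.
\item[(ii)] There is a superreflexive Banach space $X$ with an unconditional basis such that $X$ has the Stolz property and $\ell^2(X)$ does not.
\end{itemize}
\end{Cor}

\begin{proof}
By \cite[Thm. 3.2]{P2}, $\ell^1$ embeds in a space $X$ such that $X$ and $X^*$ both have cotype $2$. These properties survive complexification. Then $\ell^2(X)$ and its dual have cotype $2$, and (i) follows from Proposition \ref{positive}.

Argyros, Beanland and Raikoftsalis \cite{ABR} constructed a real weak Hilbert space with an unconditional basis on which every operator is diagonal plus strictly singular. It is superreflexive, hence $K$-convex, and it is not isomorphic to a Hilbert space. Let $X$ be its complexification. Splitting an operator on $X$ into real and imaginary parts shows that Theorem \ref{few} applies. By Theorem \ref{main}, $\ell^2(X)$ fails the Stolz property.
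\end{proof}

\begin{remark}{\rm
Theorem \ref{main} and Proposition \ref{positive} decide whether $\ell^2(X)$ has the Stolz property in all cases but one, which we leave open. This is when $X$ is not $K$-convex, $X$ and $X^*$ have finite cotype, and one of them fails cotype $2$. By \cite{O}, such a space fails the approximation property.}
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABR} S. A. Argyros, K. Beanland and T. Raikoftsalis, \emph{A weak Hilbert space with few symmetries}, C. R. Math. Acad. Sci. Paris 348 (2010); full version, arXiv:0910.4401.

\bibitem{BC} J.-B. Baillon and P. Cl\'ement, \emph{Examples of unbounded imaginary powers of operators}, J. Funct. Anal. 100 (1991), 419--434.

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996), 51--89.

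\bibitem{D} G. Dore, \emph{$H^\infty$ functional calculus in real interpolation spaces}, Studia Math. 137 (1999), 161--167.

\bibitem{GM} W. T. Gowers and B. Maurey, \emph{Banach spaces with small spaces of operators}, Math. Ann. 307 (1997), 543--568.

\bibitem{H} M. Haase, \emph{The functional calculus for sectorial operators}, Birkh\"auser, 2006.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \emph{Analysis in Banach spaces, Vol. II}, Springer, 2017.

\bibitem{K} N. J. Kalton, \emph{A remark on sectorial operators with an $H^\infty$-calculus}, Contemp. Math. 321 (2003), 91--99.

\bibitem{KL} N. J. Kalton and G. Lancien, \emph{A solution to the problem of $L^p$-maximal regularity}, Math. Z. 235 (2000), 559--568.

\bibitem{KLW} N. J. Kalton, E. Lorist and L. Weis, \emph{Euclidean structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc. 288 (2023); arXiv:1912.09347.

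\bibitem{KW} N. J. Kalton and L. Weis, \emph{The $H^\infty$-calculus and sums of closed operators}, Math. Ann. 321 (2001), 319--345.

\bibitem{LLM} F. Lancien and C. Le Merdy, \emph{On functional calculus properties of Ritt operators}, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015); arXiv:1301.4875.

\bibitem{LM} C. Le Merdy, \emph{$H^\infty$ functional calculus and square function estimates for Ritt operators}, Rev. Mat. Iberoam. 30 (2014), 1149--1190.

\bibitem{LP} J. Lindenstrauss and A. Pe\l czy\'nski, \emph{Absolutely summing operators in $\mathcal L_p$-spaces and their applications}, Studia Math. 29 (1968), 275--326.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{O} OpenAI, \emph{The cotype--cotype conjecture under the approximation property}, preprint, September 2026, github.com/openai/math.

\bibitem{P1} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. 115 (1982), 375--392.

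\bibitem{P2} G. Pisier, \emph{Counterexamples to a conjecture of Grothendieck}, Acta Math. 151 (1983), 181--208.

\bibitem{R} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\end{thebibliography}

\end{document}
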